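\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Nondispersive decay via free waves]{Nondispersive decay for the cubic wave equation via free waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focusing cubic wave equation on $\R^{1+3}$ has the nondispersive solution
$v_0(t,x)=\frac{\sqrt2}{t}$. Donninger and Zengino\u{g}lu showed that hyperboloidal data on a
co-dimension 4 Lipschitz manifold evolve towards $v_0$. We give a short proof of their theorem
that needs no semigroups, no spectral theory, and no special functions. A Darboux transformation
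in time reduces the linearized equation to the free wave equation, and the co-dimension is read off
from the embedding $H^3(\R^3)\hookrightarrow C^{1,\frac12}(\R^3)$. The argument also removes the loss
in the decay exponent: for every $\delta\in(0,1)$ we obtain
\[ \|v-v_0\|_{L^4(t,2t)L^4(B_{(1-\delta)t})}\lesssim t^{-\frac12} \]
as $t\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}
\label{eq:main}
(-\partial_t^2+\Delta_x)v(t,x)+v(t,x)^3=0,\quad x\in\R^3.
\end{equation}
Small localized data disperse \cite{Pec88}, and data of negative energy blow up \cite{Lev74}.
The solution $v_0(t,x)=\frac{\sqrt2}{t}$ does neither as $t\to\infty$, and the numerical work of
Bizo\'n and Zengino\u{g}lu \cite{BizZen09} places it at the threshold between the two regimes.
Since $v_0$ does not decay in $x$, Donninger and Zengino\u{g}lu \cite{DonZen14} studied it by
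posing data on a hyperboloid, and they proved that it attracts a manifold of data of
co-dimension 4. Our aim is an elementary proof of this result.

We recall the setting of \cite{DonZen14}. Let $B_R\subset\R^3$ be the open ball of radius $R$
about the origin. For $T<0$, the map
\[ \Phi_T(X)=\left(-\frac{T}{T^2-|X|^2},\frac{X}{T^2-|X|^2}\right) \]
sends $B_{|T|}$ onto the hyperboloid
\[ \Sigma_T=\left\{(t,x): t=-\tfrac{1}{2T}+\sqrt{\tfrac{1}{4T^2}+|x|^2}\right\}. \]
To a function $v$ we associate
\begin{equation}
\label{eq:u}
u(T,X):=\frac{v\circ\Phi_T(X)}{T^2-|X|^2}.
\end{equation}
The derivative $\nabla_n v$ is the function to which $\partial_Tu$ is associated in this way, and
the norms on $\Sigma_T$ are
\begin{align*}
\|v\|_{L^2(\Sigma_T)}^2&:=\|u(T,\cdot)\|_{L^2(B_{|T|})}^2,\\
\|v\|_{H^1(\Sigma_T)}^2&:=\|\nabla_X u(T,\cdot)\|_{L^2(B_{|T|})}^2
+|T|^{-2}\|u(T,\cdot)\|_{L^2(B_{|T|})}^2.
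\end{align*}
One has $\|v_0\|_{H^1(\Sigma_T)}+\|\nabla_nv_0\|_{L^2(\Sigma_T)}\simeq|T|^{-\frac12}$, which explains
the normalization in \eqref{eq:decay} below. The symbol $D^+$ stands for the future domain of
dependence.

\begin{theorem}
\label{thm:main}
There is a Lipschitz manifold $\mc M\subset H^1(\Sigma_{-1})\times L^2(\Sigma_{-1})$ of
co-dimension 4, containing $(0,0)$, such that for each $(f,g)\in\mc M$ the problem
\[ \left\{
\begin{array}{l}
(-\partial_t^2+\Delta_x)v(t,x)+v(t,x)^3=0\\
v|_{\Sigma_{-1}}=v_0|_{\Sigma_{-1}}+f\\
\nabla_nv|_{\Sigma_{-1}}=\nabla_nv_0|_{\Sigma_{-1}}+g
\end{array}\right. \]
has exactly one solution $v$ on $D^+(\Sigma_{-1})$. This solution satisfies
\begin{equation}
\label{eq:decay}
|T|^\frac12\left(\|v-v_0\|_{H^1(\Sigma_T)}+\|\nabla_nv-\nabla_nv_0\|_{L^2(\Sigma_T)}\right)
\lesssim|T|^\frac12
\end{equation}
for all $T\in[-1,0)$, and
\begin{equation}
\label{eq:strich}
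\|v-v_0\|_{L^4(t,2t)L^4(B_{(1-\delta)t})}\lesssim(\delta t)^{-\frac12}
\end{equation}
for all $\delta\in(0,1)$ and $t\geq\frac1\delta$.
\end{theorem}

We add three comments on the statement.
\begin{itemize}
\item With $|T|^{\frac12-}$ and $t^{-\frac12+}$ on the right-hand sides, this is Theorem 1.1 of
\cite{DonZen14}. Our proof reaches the endpoint without extra work.

\item Solutions are distributional solutions of locally bounded hyperboloidal energy, see
Section \ref{sec:norms}. Uniqueness holds in this whole class, with no assumption of smallness or
decay.

\item As in \cite{DonZen14}, the manifold is a graph. The data space is the direct sum of a closed
subspace $\mc H_1$ and a four-dimensional subspace $\mc H_2$, and
$\mc M=\{\mb f+\Gamma(\mb f):\mb f\in\mc H_1,\ \|\mb f\|<\rho\}$ for a small $\rho>0$. The map
$\Gamma$ takes values in $\mc H_2$, vanishes at the origin, and has Lipschitz constant $O(\rho)$.
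\end{itemize}

The proof in \cite{DonZen14} extends the radial blowup analysis of Donninger and Sch\"orkhuber
\cite{DonSch12}, and most of it is linear theory in similarity coordinates. A semigroup is generated
by the Lumer--Phillips theorem, which requires solving a degenerate elliptic equation by spherical
harmonics and hypergeometric functions. Then the unstable spectrum is located, algebraic
multiplicities are computed, the resolvent is estimated, and the Gearhart--Pr\"uss--Greiner theorem
is applied. Burtscher and Donninger \cite{BurDon17} added modulation theory to this framework and
obtained a co-dimension one manifold for the family of Lorentz boosts of $v_0$. Ostermann
\cite{Ost24} gave a streamlined version of the method for blowup in all dimensions and for all
powers. It works at higher regularity and has the same linear architecture. The Lyapunov functional
approach of Merle and Zaag \cite{MerZaa15} gives stability of the blowup profile for subconformal
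powers, which excludes Eq.~\eqref{eq:main}. We also mention that Duyckaerts and Negro
\cite{DuyNeg23} found solutions of the standard Cauchy problem that approach $v_0$ inside the
lightcone.

We keep the first and the last step of \cite{DonZen14}. These are the passage from $v$ to $u$,
which was used for this problem in \cite{BizZen09}, and a Lyapunov--Perron fixed point argument.
The linear theory in between is replaced by the following observation. In the variables $(T,X)$,
the linearized operator is $\partial_T^2-\Delta_X-6T^{-2}$, and it annihilates
\begin{equation}
\label{eq:idea}
w=\partial_T^2h-\frac3T\partial_Th+\frac{3}{T^2}h
\end{equation}
whenever $h$ is a free wave. All data for $w$ in $H^1\times L^2(B_1)$ arise from data for $h$ in
$H^3\times H^2(\R^3)$. By Taylor's formula in $T$,
\[ w(T,X)=\frac{a(X)}{T^2}+\mbox{a function of bounded energy},\qquad a=3h(0,\cdot)\in H^3(\R^3). \]
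By Morrey's inequality, the first term has bounded energy in the cone $|X|<|T|$ as soon as
$a(0)=0$ and $\nabla a(0)=0$. These are the four conditions.

Formula \eqref{eq:idea} is classical. It is a Darboux--Crum transformation \cite{Cru55}, of the kind
used by Lagnese and Stellmacher \cite{LagSte67} to construct wave operators that obey Huygens'
principle. Related reductions to free waves are known on cosmological spacetimes
\cite{YagGal09, NatRos21}. In blowup problems, Darboux transformations in the radial variable serve
to remove symmetry modes from spectral ODEs, see e.g.~\cite{DonMos26}. Up to a constant factor, the
function $a$ is the linearized displacement of the blowup surface of $u$. Describing solutions by
their blowup surface is the point of view of Kichenassamy \cite{Kic07} and of Kadar and Li
\cite{KadLi26}, who work at high regularity. Our contribution is to notice that \eqref{eq:idea}
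yields the entire linear theory needed for Theorem \ref{thm:main}, source terms included, at the
regularity of the energy. The argument depends on the special form of the potential, so it does not
have the wide scope of the spectral method.

\subsection{Notations}
Functions are real-valued, although the proof works equally for complex values. We write $w(T)$ for
$w(T,\cdot)$, and $\nabla$, $\Delta$ act on $X$. We abbreviate $B:=B_1$ and $I:=[-1,0]$. Lebesgue and
Sobolev spaces are over $\R^3$ unless a domain is displayed. The relation $a\lesssim b$ stands for
$a\leq Cb$ with an absolute constant $C$, and $a\simeq b$ means that it holds in both directions.

\section{Conformal geometry and standard estimates}

\subsection{The Kelvin inversion}
Put $\Phi(T,X):=\Phi_T(X)$ and $\Omega:=T^2-|X|^2$. The map $\Phi$ is a diffeomorphism from
$\{|X|<-T\}$ onto $\{|x|<t\}$. It takes the truncated cone
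\[ K:=\{(T,X):-1\leq T<0,\ |X|<|T|\} \]
onto the region on and above $\Sigma_{-1}$, which is $D^+(\Sigma_{-1})$. In polar coordinates, with
$r=|x|$ and $R=|X|$, it preserves the angles and is given by
\begin{equation}
\label{eq:null}
t-r=\frac{1}{|T|+R},\qquad t+r=\frac{1}{|T|-R}.
\end{equation}
Hence $R=\Omega r$, $dt\,dr=\Omega^{-2}dT\,dR$, and
$\partial_T^2-\partial_R^2=\Omega^{-2}(\partial_t^2-\partial_r^2)$, while \eqref{eq:u} reads
$Ru=rv$. Since $r\Delta_xv=(\partial_r^2+r^{-2}\Delta_{S^2})(rv)$, we recover the classical
identities
\begin{equation}
\label{eq:conf}
(-\partial_T^2+\Delta)u=\Omega^{-3}\,[(-\partial_t^2+\Delta_x)v]\circ\Phi,\qquad
dt\,dx=\Omega^{-4}dT\,dX.
\end{equation}
The first one extends from smooth functions to distributions by density. Thus $v$ solves
Eq.~\eqref{eq:main} if and only if $(-\partial_T^2+\Delta)u+u^3=0$.

\subsection{Three textbook facts}
We use the following results without proof.
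\begin{itemize}
\item[(W)] \emph{The free wave equation} (\cite{Sog08}, Chapter I). Let $m\in\{1,3\}$ and
$T_0\in I$. For $(p_0,p_1)\in H^m\times H^{m-1}$ and $G\in L^1(I,H^{m-1})$, the problem
\[ (\partial_T^2-\Delta)p=G,\quad p(T_0)=p_0,\quad\partial_Tp(T_0)=p_1 \]
has a unique solution $p\in C(I,H^m)\cap C^1(I,H^{m-1})$, and the linear map
$(p_0,p_1,G)\mapsto p$ is bounded between these spaces.

\item[(P)] \emph{Poisson's equation} (\cite{GilTru01}, Theorems 8.3, 8.13, and 7.25). For
$m\in\{0,1\}$ there is a bounded linear map $\mb E_m:H^m(B)\to H^{m+2}(\R^3)$ such that
$\Delta\mb E_mf=f$ in $B$. One solves the Dirichlet problem in $B$ and extends the solution.

\item[(S)] \emph{The Sobolev and Morrey embeddings} (\cite{GilTru01}, Chapter 7). We have
$H^1\hookrightarrow L^6$ on $B$ and on $\R^3$, and
$H^3\hookrightarrow W^{2,6}\hookrightarrow C^{1,\frac12}$ on $\R^3$.
\end{itemize}

\section{The perturbation equation and preliminaries}

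\subsection{The equation in the backward cone}
The function associated to $v_0$ by \eqref{eq:u} is $u_0=\frac{\sqrt2}{|T|}$. For $w:=u-u_0$,
Eq.~\eqref{eq:main} becomes
\begin{equation}
\label{eq:w}
\mb Lw=\mb N(w),
\end{equation}
where
\[ \mb L_0:=\partial_T^2-\Delta,\qquad\mb L:=\mb L_0-\frac{6}{T^2},\qquad
\mb N(w):=3u_0w^2+w^3. \]
By the definition of the norms, \eqref{eq:u} identifies $H^1(\Sigma_{-1})\times L^2(\Sigma_{-1})$
isometrically with
\[ \mc H:=H^1(B)\times L^2(B), \]
and we make this identification from now on. The initial conditions in Theorem \ref{thm:main} then
prescribe $w[-1]:=(w(-1),\partial_Tw(-1))|_B\in\mc H$.

\subsection{Norms}
\label{sec:norms}
For a function $w$ on $K$ we set
\[ \|w\|_T:=|T|^{-1}\|w(T)\|_{L^2(B_{|T|})}+\|\nabla w(T)\|_{L^2(B_{|T|})}
+\|\partial_Tw(T)\|_{L^2(B_{|T|})}, \]
so that, for $w=u-u_0$,
\begin{equation}
\label{eq:dict}
\|w\|_T\simeq\|v-v_0\|_{H^1(\Sigma_T)}+\|\nabla_nv-\nabla_nv_0\|_{L^2(\Sigma_T)}.
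\end{equation}
The energy class $\mc E$ consists of all $w$ such that, for every $S\in(-1,0)$,
\[ w\in C([-1,S],H^1(B_{|S|}))\cap C^1([-1,S],L^2(B_{|S|})),\qquad
\sup_{-1\leq T\leq S}\|w\|_T<\infty. \]
A \emph{solution} of an equation on $K$ is an element of $\mc E$ that satisfies it in the sense of
distributions in the interior of $K$. In Theorem \ref{thm:main}, $v$ is called a solution if $w$ is
a solution of Eq.~\eqref{eq:w}. We shall construct $w$ in the Banach space
\[ \mc X:=\Big\{w\in\mc E:\|w\|_{\mc X}:=\sup_{-1\leq T<0}\|w\|_T<\infty\Big\}. \]
Source terms are measured in the space $\mc Y$ of functions on $K$ with
\[ \|F\|_{\mc Y}:=\int_{-1}^0\|F(T)\|_{L^2(B_{|T|})}dT<\infty. \]
We also need the global energy space $\mc W:=C(I,H^1)\cap C^1(I,L^2)$. H\"older's inequality and (S)
give $|T|^{-1}\|f\|_{L^2(B_{|T|})}\lesssim\|f\|_{L^6}\lesssim\|f\|_{H^1}$. Therefore restriction to
$K$ maps $\mc W$ into $\mc X$, and
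\begin{equation}
\label{eq:WX}
\|q\|_{\mc X}\lesssim\|q\|_{\mc W}.
\end{equation}

\subsection{Uniqueness}
The next lemma is the usual domain of dependence argument.

\begin{lemma}
\label{lem:unique}
Let $w\in\mc E$ solve $\mb L_0w=F$ with $w[-1]=0$. Assume that
$\|F(T)\|_{L^2(B_{|T|})}\leq c(T)\|w\|_T$, where $c$ is locally bounded on $[-1,0)$. Then $w=0$.
\end{lemma}

\begin{proof}
Let $w_\epsilon$ and $F_\epsilon$ be mollifications in $X$ at scale $\epsilon$. They are smooth in
$X$, and $\partial_T^2w_\epsilon=\Delta w_\epsilon+F_\epsilon$ is locally bounded in
$\{|X|<|T|-\epsilon\}$. Denote by $e(T)$ the integral of
$|\partial_Tw_\epsilon|^2+|\nabla w_\epsilon|^2$ over $B_{|T|-2\epsilon}$. Then $e(-1)=0$ and, for
almost every $T<-2\epsilon$,
\[ e'(T)=2\int_{B_{|T|-2\epsilon}}F_\epsilon\,\partial_Tw_\epsilon
+\int_{\partial B_{|T|-2\epsilon}}\left(2\partial_Tw_\epsilon\,\partial_Rw_\epsilon
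-|\partial_Tw_\epsilon|^2-|\nabla w_\epsilon|^2\right). \]
The boundary integrand is nonpositive, so $e'(T)\leq2\|F(T)\|_{L^2(B_{|T|})}e(T)^\frac12$.
Integrating and letting $\epsilon\to0$, we find
\[ \|(\partial_Tw,\nabla w)(T)\|_{L^2(B_{|T|})}\leq\int_{-1}^Tc(S)\|w\|_S\,dS. \]
Moreover, $w(T)=\int_{-1}^T\partial_Tw(S)\,dS$ on $B_{|T|}$. Hence
$\|w\|_T\lesssim\int_{-1}^T(c(S)+|T|^{-1})\|w\|_S\,dS$, and Gronwall's inequality on compact
subintervals of $[-1,0)$ gives $w=0$.
\end{proof}

\section{Linear perturbation theory}
\label{sec:lin}

In this section we solve
\begin{equation}
\label{eq:lin}
\mb Lw=F,\qquad w[-1]=\mb f
\end{equation}
for $\mb f\in\mc H$ and $F\in\mc Y$. The solution need not lie in $\mc X$. Indeed, $\mb L$
annihilates the four-dimensional space
\[ \mc Z:=\left\{T^{-2}(\alpha+\beta\cdot X):\alpha\in\R,\ \beta\in\R^3\right\}\subset\mc E, \]
which comes from applying time translations and Lorentz boosts to $u_0$. For
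$z=T^{-2}(\alpha+\beta\cdot X)$, the orthogonality of $\alpha$ and $\beta\cdot X$ on $B_{|T|}$ gives
\begin{equation}
\label{eq:grow}
\|z\|_T\gtrsim|\alpha||T|^{-\frac32}+|\beta||T|^{-\frac12},\quad\mbox{and so}\quad
\mc X\cap\mc Z=\{0\}.
\end{equation}
We show that there is no other growth: every solution of Eq.~\eqref{eq:lin} lies in
$\mc X\oplus\mc Z$.

\subsection{The Darboux transformation}
Define
\[ \mb D:=\partial_T^2-\frac3T\partial_T+\frac{3}{T^2} \]
and, for $p\in L^1(I,L^2)$,
\[ \mb Ap(T):=p(T)-\frac{3}{T^2}\int_0^TS\,p(S)\,dS=p(T)-3\int_0^1\sigma\,p(\sigma T)\,d\sigma. \]
The last expression can be differentiated under the integral sign if $p\in\mc W$, and it shows that
\emph{$\mb A$ is bounded on $\mc W$}.

\begin{lemma}
\label{lem:darboux}
We have $\mb L\mb D=\mb D\mb L_0$ on distributions on $(-1,0)\times\R^3$. Furthermore, if
$h\in C^1(I,L^2)$ and $\partial_T^2h\in L^1(I,L^2)$, then
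\begin{equation}
\label{eq:taylor}
\mb Dh=\mb A\partial_T^2h+3T^{-2}h(0).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mb D$ commutes with $\Delta$, the first claim amounts to
$(\partial_T^2-6T^{-2})\mb D=\mb D\partial_T^2$. From $\mb DT^n=(n-1)(n-3)T^{n-2}$ we see that both
sides send $T^n$ to $n(n-1)(n-3)(n-5)T^{n-4}$. Two ordinary differential operators that agree on all
polynomials have the same coefficients.

For the second claim, write $\mb Dh=\partial_T^2h+3T^{-2}(h-T\partial_Th)$ and integrate the identity
$\partial_T(h-T\partial_Th)=-T\partial_T^2h$ from $0$ to $T$.
\end{proof}

\subsection{The homogeneous equation}
To match given data with a free wave, we solve two Poisson equations.

\begin{lemma}
\label{lem:hom}
There is a bounded linear map $\mc H\to\mc W\times H^3$, $\mb f\mapsto(q,a)$, such that
$w=q+T^{-2}a$ satisfies $\mb Lw=0$ and $w[-1]=\mb f$.
\end{lemma}

\begin{proof}
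For $\mb f=(f,g)$ we use (P) to define
\[ k:=\mb E_0(g-2f)\in H^2,\qquad h_0:=\mb E_1(f-3k|_B)\in H^3,\qquad h_1:=k-h_0\in H^2. \]
By (W), there is an $h\in C(I,H^3)\cap C^1(I,H^2)$ with $\mb L_0h=0$ and data $(h_0,h_1)$ at $T=-1$.
In particular, $\partial_T^2h=\Delta h\in\mc W$. By Lemma \ref{lem:darboux}, the function
$w:=\mb Dh$ satisfies $\mb Lw=0$ and has the stated form, with $q:=\mb A\Delta h$ and $a:=3h(0)$.
Each step of this construction is linear and bounded.

It remains to compute the data. We have
\begin{align*}
w&=\Delta h-3T^{-1}\partial_Th+3T^{-2}h,\\
\partial_Tw&=\Delta\partial_Th-3T^{-1}\Delta h+6T^{-2}\partial_Th-6T^{-3}h.
\end{align*}
Since $h_0+h_1=k$, this gives, on $B$,
\[ w(-1)=\Delta h_0+3k=f,\qquad\partial_Tw(-1)=\Delta k+2(\Delta h_0+3k)=g.\qedhere \]
\end{proof}

\subsection{The inhomogeneous equation}
For a source term we only need one particular solution. We solve the free equation backwards from
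$T=0$, so that the singular term in \eqref{eq:taylor} is absent.

\begin{lemma}
\label{lem:inhom}
There is a bounded linear map $\mc Y\to\mc W$, $F\mapsto q_F$, such that $\mb Lq_F=F$ in the
interior of $K$.
\end{lemma}

\begin{proof}
Extend $F$ by zero to $I\times\R^3$. We first solve $\mb AG=F$. Put
\[ J(T):=\int_{-1}^TS^{-2}F(S)\,dS,\qquad G(T):=F(T)+3TJ(T). \]
By Fubini's theorem,
\[ \int_{-1}^0|T|\,\|J(T)\|_{L^2}\,dT\leq\int_{-1}^0S^{-2}\|F(S)\|_{L^2}\int_S^0|T|\,dT\,dS
=\tfrac12\|F\|_{\mc Y}, \]
so $\|G\|_{L^1(I,L^2)}\leq\frac52\|F\|_{\mc Y}$. We have $\partial_T(T^3J)=TG$ and
$\|T^3J(T)\|_{L^2}\leq|T|\|F\|_{\mc Y}$. Consequently, $\int_0^TS\,G(S)\,dS=T^3J(T)$ and
$\mb AG=G-3TJ=F$.

By (W), there is a $p\in\mc W$ with $\mb L_0p=G$ and $p(0)=\partial_Tp(0)=0$. We set
$q_F:=\mb Ap$, which depends linearly and boundedly on $F$. To verify the equation, let
\[ h(T):=\int_0^T(T-S)p(S)\,dS,\qquad\tilde G(T):=\int_0^T(T-S)G(S)\,dS. \]
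Integrating $\partial_T^2p=\Delta p+G$ twice from $0$, as an identity in $L^1(I,H^{-1})$, gives
$p=\Delta h+\tilde G$. This says that $\mb L_0h=\tilde G$. Since $h(0)=\tilde G(0)=0$,
Eq.~\eqref{eq:taylor} yields $\mb Dh=\mb Ap$ and $\mb D\tilde G=\mb AG$. Therefore
\[ \mb Lq_F=\mb L\mb Dh=\mb D\mb L_0h=\mb D\tilde G=\mb AG=F.\qedhere \]
\end{proof}

\subsection{Decomposition of the linearized evolution}

\begin{proposition}
\label{prop:lin}
There are bounded linear maps $\mb R:\mc H\times\mc Y\to\mc X$ and
$\mb Z:\mc H\times\mc Y\to\mc Z$ such that
\[ w=\mb R(\mb f,F)+\mb Z(\mb f,F) \]
is the unique solution of Eq.~\eqref{eq:lin}.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:unique}. Take $q_F$ from Lemma \ref{lem:inhom}, and let
$(q,a)$ be the pair that Lemma \ref{lem:hom} assigns to $\mb f-q_F[-1]$. Then $w=q_F+q+T^{-2}a$
solves Eq.~\eqref{eq:lin}. By (S), we may write
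\[ a(X)=a(0)+\nabla a(0)\cdot X+b(X), \]
where $|a(0)|+|\nabla a(0)|\lesssim\|a\|_{H^3}$ and
\[ |\nabla b(X)|\lesssim|X|^\frac12\|a\|_{H^3},\qquad|b(X)|\lesssim|X|^\frac32\|a\|_{H^3}. \]
The volume of $B_{|T|}$ is comparable to $|T|^3$, and hence
\[ \|T^{-2}b\|_T=3|T|^{-3}\|b\|_{L^2(B_{|T|})}+|T|^{-2}\|\nabla b\|_{L^2(B_{|T|})}
\lesssim\|a\|_{H^3}. \]
In view of \eqref{eq:WX}, the maps
\[ \mb R(\mb f,F):=q_F+q+T^{-2}b,\qquad\mb Z(\mb f,F):=T^{-2}(a(0)+\nabla a(0)\cdot X) \]
have the required properties.
\end{proof}

The splitting of the data space follows at once. Any $z\in\mc Z$ solves Eq.~\eqref{eq:lin} with
$\mb f=z[-1]$ and $F=0$. Since $\mc X\cap\mc Z=\{0\}$, Proposition \ref{prop:lin} forces
\begin{equation}
\label{eq:onZ}
\mb Z(z[-1],0)=z,\qquad\mb R(z[-1],0)=0.
\end{equation}
Thus $\mb P\mb f:=\mb Z(\mb f,0)[-1]$ is a bounded projection on $\mc H$. Its kernel and range are
\[ \mc H_1:=\{\mb f\in\mc H:\mb Z(\mb f,0)=0\},\qquad\mc H_2:=\{z[-1]:z\in\mc Z\}. \]
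So $\mc H=\mc H_1\oplus\mc H_2$, and $\mc H_2$ is four-dimensional with basis $(1,2)$ and
$(X^j,2X^j)$, $j=1,2,3$.

\section{Nonlinear perturbation theory}

We return to Eq.~\eqref{eq:w}. Rescaling the Sobolev inequality on $B$ gives
\begin{equation}
\label{eq:sob}
\|w(T)\|_{L^6(B_{|T|})}\lesssim\|w\|_T
\end{equation}
uniformly in $T$. We also have $\|u_0(T)\|_{L^6(B_{|T|})}\simeq|T|^{-\frac12}$ and the pointwise bound
\[ |\mb N(w)-\mb N(\tilde w)|\lesssim(u_0+|w|+|\tilde w|)(|w|+|\tilde w|)|w-\tilde w|. \]
With $m(T):=\|w\|_T+\|\tilde w\|_T$, H\"older's inequality therefore yields
\begin{equation}
\label{eq:NT}
\|\mb N(w)(T)-\mb N(\tilde w)(T)\|_{L^2(B_{|T|})}
\lesssim\big(|T|^{-\frac12}+m(T)\big)\,m(T)\,\|w-\tilde w\|_T
\end{equation}
for all $w,\tilde w\in\mc E$. Since $\mb N(0)=0$ and $|T|^{-\frac12}$ is integrable, $\mb N$ maps
$\mc X$ to $\mc Y$, and
\begin{equation}
\label{eq:N}
\|\mb N(w)-\mb N(\tilde w)\|_{\mc Y}\lesssim(\|w\|_{\mc X}+\|\tilde w\|_{\mc X})\|w-\tilde w\|_{\mc X}
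\end{equation}
on the unit ball of $\mc X$.

\subsection{The modified equation}
Following the Lyapunov--Perron method, we first discard the growing part and solve
\begin{equation}
\label{eq:mod}
w=\mb R(\mb f,\mb N(w)).
\end{equation}
Fix $M>0$ such that $\|\mb R(\mb f,F)\|_{\mc X}\leq M(\|\mb f\|_{\mc H}+\|F\|_{\mc Y})$.

\begin{lemma}
\label{lem:mod}
Let $\rho>0$ be small enough. For each $\mb f\in\mc H$ with $\|\mb f\|_{\mc H}<\rho$, there is exactly
one $w_{\mb f}\in\mc X$ with $\|w_{\mb f}\|_{\mc X}\leq2M\rho$ that satisfies Eq.~\eqref{eq:mod}.
Moreover, $w_{\mb 0}=0$ and $\|w_{\mb f}-w_{\mb g}\|_{\mc X}\leq2M\|\mb f-\mb g\|_{\mc H}$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, the map $w\mapsto\mb R(\mb f,\mb N(w))$ has Lipschitz constant at most $\frac12$ on
the closed ball of radius $2M\rho$ in $\mc X$ if $\rho$ is small. The image of $0$ has norm at most
$M\rho$, so the ball is mapped into itself and contains a unique fixed point. For $\mb f=\mb 0$ this
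fixed point is $0$. Subtracting the equations for $w_{\mb f}$ and $w_{\mb g}$ gives
$\|w_{\mb f}-w_{\mb g}\|_{\mc X}\leq M\|\mb f-\mb g\|_{\mc H}+\frac12\|w_{\mb f}-w_{\mb g}\|_{\mc X}$.
\end{proof}

\subsection{The manifold of data}
For $\mb f\in\mc H_1$ with $\|\mb f\|_{\mc H}<\rho$ we define
\[ \Gamma(\mb f):=-\mb Z(\mb 0,\mb N(w_{\mb f}))[-1]\in\mc H_2. \]
Lemma \ref{lem:mod} and \eqref{eq:N} show that $\Gamma(\mb 0)=\mb 0$ and
$\|\Gamma(\mb f)-\Gamma(\mb g)\|_{\mc H}\lesssim\rho\|\mb f-\mb g\|_{\mc H}$. Hence
\[ \mc M:=\{\mb f+\Gamma(\mb f):\mb f\in\mc H_1,\ \|\mb f\|_{\mc H}<\rho\} \]
is a Lipschitz manifold of co-dimension 4 in $\mc H$ that contains the origin.

\begin{theorem}
\label{thm:cone}
For data $\mb f+\Gamma(\mb f)\in\mc M$, Eq.~\eqref{eq:w} has exactly one solution in $\mc E$, namely
$w_{\mb f}$. It satisfies $\|w_{\mb f}\|_{\mc X}\leq2M\|\mb f\|_{\mc H}$.
\end{theorem}

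\begin{proof}
Put $z:=\mb Z(\mb f,\mb N(w_{\mb f}))$. Since $\mb f\in\mc H_1$, we have $z[-1]=-\Gamma(\mb f)$. By
Proposition \ref{prop:lin} and Eq.~\eqref{eq:mod},
\[ \mb L(w_{\mb f}+z)=\mb N(w_{\mb f}),\qquad(w_{\mb f}+z)[-1]=\mb f. \]
As $\mb Lz=0$, it follows that $w_{\mb f}$ solves Eq.~\eqref{eq:w} with data $\mb f+\Gamma(\mb f)$.
The bound is contained in Lemma \ref{lem:mod}. If $\tilde w\in\mc E$ is a solution with the same
data, then
\[ \mb L_0(w_{\mb f}-\tilde w)=6T^{-2}(w_{\mb f}-\tilde w)+\mb N(w_{\mb f})-\mb N(\tilde w). \]
By \eqref{eq:NT}, Lemma \ref{lem:unique} applies and gives $\tilde w=w_{\mb f}$.
\end{proof}

The next two remarks relate this result to \cite{DonZen14}. They are not needed for the proof.

\begin{remark}
By the construction of $\mb R$, the function $w_{\mb f}$ is the restriction to $K$ of an element of
$C([-1,0),H^1(B))\cap C^1([-1,0),L^2(B))$. Dilations are strongly continuous, so
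$T\mapsto(w_{\mb f},\partial_Tw_{\mb f})(T,|T|\,\cdot)$ is continuous from $[-1,0)$ to $\mc H$. This
is the continuity in similarity coordinates that the solutions of \cite{DonZen14} have.
\end{remark}

\begin{remark}
Asking for the endpoint rate does not shrink the set of admissible data near the origin. Suppose
that $w$ solves Eq.~\eqref{eq:w} and merely satisfies $\|w\|_T\leq\eta|T|^{-\frac18}$ with
$\eta\leq1$. Then $\|\mb N(w)\|_{\mc Y}\lesssim\eta^2$ by \eqref{eq:NT}, and \eqref{eq:grow} forces
$\mb Z(w[-1],\mb N(w))=0$. By \eqref{eq:onZ}, $w$ satisfies Eq.~\eqref{eq:mod} with
$\mb f=(1-\mb P)w[-1]$, and so $\|w\|_{\mc X}\lesssim\eta$. If $\eta$ is small compared to $\rho$,
Lemma \ref{lem:mod} gives $w=w_{\mb f}$, and thus $w[-1]\in\mc M$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
For data in $\mc M$, let $w$ be the solution from Theorem \ref{thm:cone} and define $v$ on
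$D^+(\Sigma_{-1})=\Phi(K)$ by
\[ (v-v_0)\circ\Phi=\Omega w. \]
By \eqref{eq:conf} and Theorem \ref{thm:cone}, $v$ is the unique solution of the hyperboloidal
problem. In view of \eqref{eq:dict}, the estimate \eqref{eq:decay} is the statement
$\|w\|_{\mc X}\lesssim1$.

Now let $\delta\in(0,1)$ and $t\geq\frac1\delta$. Every point
$(s,x)\in(t,2t)\times B_{(1-\delta)t}$ satisfies $s-|x|>\delta t$. By \eqref{eq:null}, it equals
$\Phi(T,X)$ with $|T|<(\delta t)^{-1}\leq1$. In the $L^4$ norm, the factor $\Omega^4$ cancels the
Jacobian from \eqref{eq:conf}. H\"older's inequality and \eqref{eq:sob} then give
\begin{align*}
\|v-v_0\|_{L^4(t,2t)L^4(B_{(1-\delta)t})}^4
&\leq\int_{-\frac{1}{\delta t}}^0\|w(T)\|_{L^4(B_{|T|})}^4\,dT\\
&\lesssim\int_{-\frac{1}{\delta t}}^0|T|\,\|w(T)\|_{L^6(B_{|T|})}^4\,dT
\lesssim(\delta t)^{-2}\|w\|_{\mc X}^4.
\end{align*}
This is \eqref{eq:strich}. \qed

\begin{thebibliography}{99}

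\bibitem{BizZen09}
P.~Bizo\'n and A.~Zengino\u{g}lu.
Universality of global dynamics for the cubic wave equation.
\emph{Nonlinearity}, 22:2473--2485, 2009.

\bibitem{BurDon17}
A.~Y. Burtscher and R.~Donninger.
Hyperboloidal evolution and global dynamics for the focusing cubic wave equation.
\emph{Comm. Math. Phys.}, 353:549--596, 2017. arXiv:1511.08600.

\bibitem{Cru55}
M.~M. Crum.
Associated Sturm--Liouville systems.
\emph{Quart. J. Math. Oxford Ser. (2)}, 6:121--127, 1955.

\bibitem{DonMos26}
R.~Donninger and F.~Moscatelli.
Mode stability of self-similar wave maps without symmetry in higher dimensions.
arXiv:2601.19515, 2026.

\bibitem{DonSch12}
R.~Donninger and B.~Sch\"orkhuber.
Stable self-similar blow up for energy subcritical wave equations.
\emph{Dyn. Partial Differ. Equ.}, 9:63--87, 2012.

\bibitem{DonZen14}
R.~Donninger and A.~Zengino\u{g}lu.
Nondispersive decay for the cubic wave equation.
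\emph{Anal. PDE}, 7:461--495, 2014. arXiv:1304.4135.

\bibitem{DuyNeg23}
T.~Duyckaerts and G.~Negro.
Global solutions with asymptotic self-similar behaviour for the cubic wave equation.
arXiv:2304.09567, 2023.

\bibitem{GilTru01}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Classics in Mathematics. Springer, Berlin, 2001.

\bibitem{KadLi26}
I.~Kadar and W.~Li.
Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations.
arXiv:2602.02715, 2026.

\bibitem{Kic07}
S.~Kichenassamy.
\emph{Fuchsian reduction}.
Birkh\"auser, Boston, 2007.

\bibitem{LagSte67}
J.~E. Lagnese and K.~L. Stellmacher.
A method of generating classes of Huygens' operators.
\emph{J. Math. Mech.}, 17:461--472, 1967.

\bibitem{Lev74}
H.~A. Levine.
Instability and nonexistence of global solutions to nonlinear wave equations of the form
$Pu_{tt}=-Au+\mc F(u)$.
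\emph{Trans. Amer. Math. Soc.}, 192:1--21, 1974.

\bibitem{MerZaa15}
F.~Merle and H.~Zaag.
On the stability of the notion of non-characteristic point and blow-up profile for semilinear wave
equations.
\emph{Comm. Math. Phys.}, 333:1529--1562, 2015.

\bibitem{NatRos21}
J.~Nat\'ario and F.~Rossetti.
Explicit formulas and decay rates for the solution of the wave equation in cosmological spacetimes.
arXiv:2112.00771, 2021.

\bibitem{Ost24}
M.~Ostermann.
Stable blowup for focusing semilinear wave equations in all dimensions.
\emph{Trans. Amer. Math. Soc.}, 377, 2024. arXiv:2304.08187.

\bibitem{Pec88}
H.~Pecher.
Scattering for semilinear wave equations with small data in three space dimensions.
\emph{Math. Z.}, 198:277--289, 1988.

\bibitem{Sog08}
C.~D. Sogge.
\emph{Lectures on non-linear wave equations}.
International Press, Boston, second edition, 2008.

\bibitem{YagGal09}
K.~Yagdjian and A.~Galstian.
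Fundamental solutions for the Klein--Gordon equation in de Sitter spacetime.
\emph{Comm. Math. Phys.}, 285:293--344, 2009.

\end{thebibliography}

\end{document}
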